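\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\hh}{\mathsf{h}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bz}[1]{\left\langle #1\right\rangle_{k}}
\newcommand{\mb}{\bar\mu}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Gapless self-energy functional approach for superfluid lattice bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-energy functional approach (SFA) treats superfluid lattice bosons
nonperturbatively and in a thermodynamically consistent way. Its existing
forms, like bosonic dynamical mean-field theory, violate the
Hugenholtz-Pines relation and give the sound mode a spurious gap. We
construct a functional without this defect. It is stationary at the exact
solution, where it equals the grand potential, and it needs no additional
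input from the reference system. For every family of reference systems,
including those with baths and pair fields, its stationary points satisfy the
Hugenholtz-Pines relation exactly and are thermodynamically consistent. No
Legendre transformation has to be inverted. For the Bose-Hubbard model we
prove causality and the presence of a single linear sound mode for clusters of
any size, under a sign condition on their parameters. For hard-core bosons we
prove that a condensed ground-state solution exists throughout the superfluid
range in every dimension $d\ge2$, whereas the earlier functionals have no
gapless solution with the same variational parameters. For $d=3$ the solution
yields the Lee-Huang-Yang term and the Bogoliubov depletion.
\end{abstract}

\maketitle

\section{Introduction}

Cold atoms in optical lattices give access both to the thermodynamics of
strongly correlated bosons\cite{greiner} and to their excitation
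spectra.\cite{ernst} In the superfluid phase the two are tied together by
symmetry. A condensate implies a gapless sound mode, as expressed by the
Hugenholtz-Pines (HP) relation.\cite{hp} An approximation should respect this
relation. It should also be thermodynamically consistent, so that the Green's
function and the derivatives of the grand potential give the same densities.
The conflict between these requirements is known as the Hohenberg-Martin
dilemma.\cite{hm}

Potthoff's self-energy functional approach\cite{potthoff} (SFA) provides
consistent approximations at any coupling. It was applied to normal bosons by
Koller and Dupuis\cite{koller} and extended to the superfluid phase by
Arrigoni, Knap, and von der Linden.\cite{akl} Their functional underlies the
superfluid variational cluster approach\cite{kal} (VCA). H\"ugel, Werner,
Pollet, and Strand\cite{huegel} later derived a different functional from the
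Baym-Kadanoff action and showed that it contains bosonic dynamical mean-field
theory\cite{bv,anders} (BDMFT). None of these schemes is gapless. The violation
of the HP relation is reported for VCA in Ref.~\onlinecite{kal} and for BDMFT in
Ref.~\onlinecite{anders}. Reference~\onlinecite{kal} also points out a gapless
alternative, a cluster random-phase approximation (RPA), which is not
conserving.

Remedies are known for truncated diagrammatic expansions. One can adjust the
weights of the diagrams,\cite{kita,irk} add a second chemical
potential,\cite{yk} impose the Ward identity as a constraint,\cite{pt} or
compute a separate propagator from the response to a source.\cite{hk} From Kita
and from Pilaftsis and Teresi we take the idea that the Ward identity should
itself be the equation for the condensate. To our knowledge, this has not been
achieved for a functional evaluated on an exactly solved reference system.

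The goal of the present paper is to obtain such a functional. The one-point
quantity $D$ of Ref.~\onlinecite{akl} is no longer used to determine the
condensate. Instead, the condensate is coupled to the self-energy with the sign
of its anomalous part reversed. This changes the functional only at second
order around the exact solution, so the variational principle survives. Our
derivation also avoids the assumption of Ref.~\onlinecite{akl} that the
Legendre transformations can be inverted, an assumption that can fail for
fermions.\cite{kozik}

In Sec.~\ref{sec:sfa} we define the functional and derive its general
properties. Section~\ref{sec:bh} treats the sound mode and the condensate of
the Bose-Hubbard model. Section~\ref{sec:concl} summarizes the results and
their limits. Two estimates are proved in the Appendices.

\section{Self-energy functional approach}
\label{sec:sfa}

We begin on a finite lattice of $N$ sites at inverse temperature $\beta$, with
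\begin{equation}
H=\sum_{ij}h_{ij}a_i^\dagger a_j-\sum_i(f_ia_i^\dagger+f_i^*a_i)+H_U .
\end{equation}
The matrix $h$ includes the chemical potential, and $H_U$ commutes with all
occupation numbers. In Nambu notation $A=(a,a^\dagger)^T$, $F=(f,f^*)^T$,
$\hh={\rm diag}(h,h^T)$, $\sigma={\rm diag}(1,-1)$, and
$G_0^{-1}(z)=z\sigma-\hh$.

The reference systems $H'$ share $H_U$ and depend on parameters $p$ through
$\hh'$ and $F'$. Pair fields, that is, off-diagonal blocks of $\hh'$, are
allowed. Bath sites are counted among the $N$ sites and are decoupled in $H$.
We take thermal averages to be finite and smooth in $p$, as they are for an
on-site repulsion. Solving $H'$ gives its grand potential $\Omega'$, its order
parameter $\cA'=\av{A}'$, and its connected Green's function $G'$, which is
invertible (App.~\ref{app:spec}). As usual,
\begin{equation}
\Sigma=G_0'^{-1}-G'^{-1},\qquad G^{-1}=G_0^{-1}-\Sigma .
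\end{equation}
We call $p$ \emph{stable} if $P\equiv-G^{-1}(0)$ is positive. Then $G$ exists at
all Matsubara frequencies (App.~\ref{app:spec}), and we define
\begin{equation}
\Lambda=-\tfrac12\tr(h-h')+\frac1{2\beta}\sum_n
\ln\bigl|\det G^{-1}G'(i\omega_n)\bigr| .
\end{equation}
The terms of this sum are $O(\omega_n^{-2})$, because
$G'=\sigma/i\omega_n+O(\omega_n^{-2})$ and $\tr\sigma(\hh-\hh')=0$.

Let the condensate $\cA=(\phi,\phi^*)^T$ be an independent variable, and set
\begin{equation}
\begin{split}
K&=G_0^{-1}(0)-\sigma\Sigma(0)\sigma,\\
K'&=G_0'^{-1}(0)-\sigma\Sigma(0)\sigma .
\end{split}
\end{equation}
Our main result is the functional
\begin{equation}
\begin{split}
\Omega_g(p,\cA)=\Omega'+\Lambda&-\tfrac12\cA^\dagger K\cA-F^\dagger\cA\\
&+\tfrac12\cA'^\dagger K'\cA'+F'^\dagger\cA' .
\end{split}
\label{main}
\end{equation}
It has the three features on which SFA rests:
\begin{itemize}
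\item[a)] It is the sum of a part that depends only on the reference system and
an explicit function of $G_0^{-1}$, $F$, $\Sigma$, and $\cA$.
\item[b)] It is stationary when $H'=H$ and $\cA$ is the exact order parameter.
\item[c)] Its value at that point is the exact grand potential.
\end{itemize}
In addition, for \emph{any} family of reference systems:
\begin{itemize}
\item[d)] Every stationary point obeys the Ward identity
\begin{equation}
G^{-1}(0)\,\sigma\cA=-\sigma F .
\label{ward}
\end{equation}
\item[e)] The derivatives of the stationary value with respect to $h_{ij}$ and
$f_i^*$ are $\av{a_i^\dagger a_j}$ and $-\phi_i$, evaluated with the same $G$
and $\cA$. The particle current is conserved at each site if the family is
closed under local gauge transformations.
\item[f)] For periodic systems with finite-range hopping, $F=0$, $T>0$, and
$d\le2$, no stable solution of finite density has a periodic condensate.
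\end{itemize}
For a uniform real condensate and $F=0$, \eq{ward} is the HP relation
$\mu-\epsilon_0=\Sigma_{11}-\Sigma_{12}$ at zero momentum and frequency, where
$\epsilon_0$ is the band energy at $k=0$.

\subsection{Origin of the gap}

The exact theory satisfies \eq{ward}. Indeed, the rotation
$F\to e^{i\theta\sigma}F$ sends $\cA$ to $e^{i\theta\sigma}\cA$, while linear
response gives $\delta\cA=-G(0)\delta F$. Since $\sigma$ commutes with
$G_0^{-1}$, we have $K=\sigma G^{-1}(0)\sigma$, and \eq{ward} can be written as
$K\cA+F=0$. By the same argument the vector
\begin{equation}
R\equiv K'\cA'+F'
\end{equation}
vanishes for every reference system without pair fields.

With $\Delta\cA=\cA-\cA'$, both earlier functionals take the form
\begin{equation}
\begin{split}
\Omega_X=\Omega'+\Lambda&+\tfrac12\cA^\dagger(\hh-\hh')\cA+(F'-F)^\dagger\cA\\
&-\tfrac12\Delta\cA^\dagger X\Delta\cA .
\end{split}
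\end{equation}
Eliminating $\cA$ by stationarity gives the functional of
Ref.~\onlinecite{akl} for $X=G'^{-1}(0)$. For $X=G_0'^{-1}(0)$ it gives that of
Ref.~\onlinecite{huegel}, up to the sign convention for $F$. Because
$K=K'-(\hh-\hh')$, the stationarity condition in $\cA$ is equivalent to
\begin{equation}
K\cA+F=R+(K'-X)\Delta\cA .
\label{defect}
\end{equation}
This is the exact violation of the Ward identity. In VCA, $R=0$ but in general
$\Delta\cA\neq0$. In BDMFT, $\Delta\cA=0$, but the anomalous bath makes $R$
nonzero.

Expanding \eq{main} about $\cA'$ shows that
\begin{equation}
\Omega_g=\Omega_X-R^\dagger\Delta\cA
-\tfrac12\Delta\cA^\dagger(K'-X)\Delta\cA .
\label{diff}
\end{equation}
Both $R$ and $\Delta\cA$ vanish at the exact solution. The added terms are
therefore of second order there, although their gradient in $\cA$ removes the
whole defect (\ref{defect}).

\subsection{Derivation of the properties of the functional}

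Feature a) can be read off from \eq{main}. In the normal phase
$\Omega_g=\Omega'+\Lambda$ is the functional of Ref.~\onlinecite{koller}.

To obtain the Euler equations we vary $p$ and $\cA$. The Hellmann-Feynman
theorem for $H'$ gives
\begin{equation}
\begin{split}
\delta\Omega'=&-\frac1{2\beta}\sum_n\tr(G'\delta\hh')-\tfrac12\tr\delta h'\\
&+\tfrac12\cA'^\dagger\delta\hh'\cA'-\delta F'^\dagger\cA' .
\end{split}
\label{hf}
\end{equation}
From $\delta G^{-1}=-\delta\Sigma$ and $\delta G'^{-1}=-\delta\hh'-\delta\Sigma$
we find
\[
\delta\Lambda=\tfrac12\tr\delta h'
+\frac1{2\beta}\sum_n\tr\bigl[G'\delta\hh'-(G-G')\delta\Sigma\bigr].
\]
The second line of \eq{main} changes by
\[
-\tfrac12\cA'^\dagger\bigl[\delta\hh'+\sigma\delta\Sigma(0)\sigma\bigr]\cA'
+\delta F'^\dagger\cA'+R^\dagger\delta\cA' .
\]
All terms containing $\delta\hh'$, $\delta h'$, or $\delta F'$ cancel in the
sum, which leaves
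\begin{equation}
\begin{split}
\delta\Omega_g=&-\frac1{2\beta}\sum_n\tr\bigl[(G-G')\delta\Sigma\bigr]\\
&+\tfrac12\tr\bigl[\sigma(\cA\cA^\dagger-\cA'\cA'^\dagger)\sigma\,
\delta\Sigma(0)\bigr]\\
&+R^\dagger\delta\cA'-(K\cA+F)^\dagger\delta\cA .
\end{split}
\label{euler}
\end{equation}
For $H'=H$ and $\cA=\cA'$ we have $G=G'$ and $K\cA+F=R=0$. Every term of
\eq{euler} then vanishes, also for variations that switch on pair fields or
baths. This proves b). At the same point $\Lambda=0$ and the four condensate
terms of \eq{main} cancel, which proves c). Nowhere did we need $\Sigma$ to
determine $p$. Feature d) is the vanishing of the coefficient of $\delta\cA$.

For e), we follow a differentiable branch of stationary points while $h$ and
$F$ change and the reference family is held fixed. Only the explicit dependence
contributes, so
\begin{equation}
\begin{split}
d\Omega_g=&-\frac1{2\beta}\sum_n\tr(G\,d\hh)-\tfrac12\tr dh\\
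&+\tfrac12\cA^\dagger d\hh\,\cA-dF^\dagger\cA .
\end{split}
\label{cons}
\end{equation}
This is \eq{hf} with the lattice quantities in place of the primed ones, as
claimed. Next, $\Omega_g$ is unchanged when $a_i\to e^{i\theta_i}a_i$ is applied
to $H$, $H'$, and $\cA$ together, since this transformation commutes with
$\sigma$. If the family is closed under it, the induced changes of $p$ and
$\cA$ drop out by stationarity. Equation~(\ref{cons}) then yields the
continuity equation
${\rm Im}\sum_jh_{ij}\av{a_i^\dagger a_j}={\rm Im}(f_i\phi_i^*)$.

On an infinite periodic lattice all quantities are taken per site, and traces
include an average $\bz{\cdots}$ over the reduced Brillouin zone. Stability now
means $P(k)\ge0$. For $F=0$ a condensed solution lies on the edge of the stable
set, and stationarity means that \eq{euler} vanishes there. The derivation
above carries over whenever $G$ has an integrable bound, such as the one proved
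in Sec.~\ref{sec:sound}.

To prove f), let $\psi$ be the unit vector along $\sigma\cA$ in one cell. The
smooth function $\psi^\dagger P(k)\psi$ is nonnegative and, by \eq{ward},
vanishes at $k=0$. It is thus at most $Ck^2$, and
$\psi^\dagger P(k)^{-1}\psi\ge1/(Ck^2)$. The zero-frequency contribution to the
density therefore diverges for $d\le2$. All other frequencies contribute
nonnegative amounts (App.~\ref{app:spec}). The approximation hence obeys
Hohenberg's theorem.\cite{hohenberg}

\section{Sound mode and condensate density}
\label{sec:bh}

We now turn to the Bose-Hubbard model on the $d$-dimensional hypercubic
lattice, with hopping $t>0$, chemical potential $\mu$, $F=0$, and
$H_U=\frac U2\sum_in_i(n_i-1)$, $U>0$. We write $J=2dt$,
$\gamma_k=d^{-1}\sum_a\cos k_a$, and $\xi_k=J(1-\gamma_k)$.

The reference system consists of identical rectangular clusters with hopping
$t'>0$, chemical potential $\mu'$, and sources $f_i'\ge0$, not all zero. With
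$\chi=-G$, $\chi'=-G'$, and $V=h'-h$,
\begin{equation}
\chi^{-1}(k,z)=\chi'^{-1}(z)-V(k),
\end{equation}
where $V(k)$ acts equally on both Nambu components. The static cluster response
splits into a transverse part $\chi_T$ (imaginary sources) and a longitudinal
part $\chi_L$ (real sources). Both are positive definite matrices, and
App.~\ref{app:pos} shows that
\begin{equation}
|(\chi_L)_{ij}|<(\chi_T)_{ij}
\label{ineq}
\end{equation}
for all sites $i,j$ of a cluster. Accordingly, $P(k)$ has the blocks
$P_{T,L}(k)=\chi_{T,L}^{-1}-V(k)$. For a real condensate \eq{ward} reads
\begin{equation}
\phi=\chi_TV(0)\phi .
\label{pf}
\end{equation}

\subsection{Stability and linear dispersion}
\label{sec:sound}

Assume either that the cluster is a single site, or that $t'\le t$ and
$\mu'\le\mu$, so that $V$ has nonnegative entries. We show that whenever
\eq{pf} has a solution with all $\phi_i>0$,
\begin{equation}
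P_T(k)\ge C_1k^2,\qquad P_L(k)\ge C_1
\label{stab}
\end{equation}
for some $C_1>0$, and the kernel of $P(0)$ is one-dimensional. Stability thus
need not be imposed separately.

For a single site this is immediate, since $P_T=\xi_k$ and
$P_L=\xi_k+\chi_L^{-1}-\chi_T^{-1}$. For a cluster, \eq{pf} says that
$Q_{ij}=(\chi_TV)_{ij}\phi_j/\phi_i$ is a stochastic matrix on the infinite
lattice. It has the invariant weight $\pi_i=\phi_i(V\phi)_i$. The eigenvalues
$\eta$ of $\chi_TV(k)$ are real, being those of
$\chi_T^{1/2}V(k)\chi_T^{1/2}$. For $\eta\ne0$ write the Bloch eigenvector as
$\phi_iu_i$, so that $Qu=\eta u$. With $i$ running over one cluster,
\begin{equation}
\sum_{i,j}\pi_iQ_{ij}|u_i-u_j|^2=2(1-\eta)\sum_i\pi_i|u_i|^2 .
\label{dir}
\end{equation}
The last sum is nonzero, because $Q_{ij}>0$ requires $\pi_j>0$.

By \eq{ineq}, $Q_{ij}>0$ whenever $V$ links $j$ to some site of the cluster of
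$i$. Any two sites with $\pi>0$ are therefore joined by a path of such steps.
Applying this to $i$ and its translates $i+\mathbf R$ by primitive superlattice
vectors bounds the left side of \eq{dir} from below by a constant times
$\sum_{\mathbf R}|e^{ik\cdot\mathbf R}-1|^2\sum_i\pi_i|u_i|^2$. Hence $1-\eta$
is at least a constant times $k^2$, and $\eta=1$ only for constant $u$. This is
the claim for $P_T$.

Equation~(\ref{ineq}) also gives $|\chi_LV(k)|\le\theta\chi_TV(0)$ entry by
entry, with some $\theta<1$. The spectral radius of $\chi_LV(k)$ is then at most
$\theta$, which is the claim for $P_L$.

By App.~\ref{app:spec}, \eq{stab} implies that $G$ has no singularities off the
real axis and that its spectral weight has the sign of the frequency. It also
implies
\begin{equation}
\|G(k,i\omega)\|\le\frac{C}{k^2+\omega^2}
\label{ir}
\end{equation}
for small $\omega$. At large $\omega$ we have $G-G'=O(\omega^{-2})$. The Euler
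equations therefore converge for $d\ge2$ at $T=0$ and for $d\ge3$ at $T>0$.

At $T=0$ the cluster has a nondegenerate ground state, so
$\det\chi^{-1}(k,z)$ is analytic near the origin, where it vanishes. It is even
in $k$, since $\chi'$ is a symmetric matrix and $V(-k)=V(k)^T$. It is even in
$z$ by Nambu symmetry. Its expansion thus begins with a real quadratic form
$k\cdot Bk-B_0z^2$. Only one singular value of $\chi^{-1}$ vanishes at the
origin, so \eq{ir} bounds $|\det\chi^{-1}(k,i\omega)|$ from below by a multiple
of $k^2+\omega^2$. Consequently $k\cdot Bk+B_0\omega^2$ is definite, and $G$ has
exactly one pair of low-energy poles,
\begin{equation}
z^2=k\cdot Bk/B_0+O(k^4),\qquad B/B_0>0 .
\end{equation}
This is the linear sound mode.

\subsection{Condensate density}
\label{sec:cond}

Consider clusters whose edges contain one or two sites, as used in
Ref.~\onlinecite{akl}, with $t'$ and $\mu'$ fixed as above. The variational
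parameter is a uniform source $f_i'=\lambda$. All sites are equivalent, so the
uniform vector is an eigenvector of $V(0)$, $\chi_T$, and $\chi_L$. We call the
eigenvalues $v$, $x_T=\phi'/\lambda$, and $x_L=d\phi'/d\lambda$. With
$\ell=\Lambda/N$,
\begin{equation}
\frac{\Omega_g}{N}=\frac{\Omega'}{N}+\lambda\phi'+\ell
+\phi^2\Bigl(\frac1{x_T}-v\Bigr).
\label{one}
\end{equation}
The condensate density $\phi^2$ is the Lagrange multiplier for the closing of
the gap, much as in the spherical model.\cite{bk}

By \eq{ineq}, $dx_T/d\lambda=(x_L-x_T)/\lambda<0$. Moreover, $x_T\to0$ for
$\lambda\to\infty$. To see this, note that
$\lambda(a+a^\dagger)\le\varepsilon\lambda^2+n/\varepsilon$ for all
$\varepsilon>0$, so that the concave function $\Omega'$ is $o(\lambda^2)$ and its
slope is $o(\lambda)$. Suppose now that $vx_T>1$ at $\lambda\to0$, which means
that the symmetric reference system is unstable. Then exactly one $\lambda>0$
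satisfies $vx_T=1$, and stationarity in $\lambda$ gives
\begin{equation}
\phi^2=\phi'^2\left[1-\frac{d\ell/d\lambda}{\lambda(x_T-x_L)}\right].
\label{rho}
\end{equation}
A uniform condensed solution exists if and only if the bracket is positive, and
it is then unique up to its phase. In this one-parameter family $G$ is that of
the cluster RPA,\cite{kal} and consistency is restored by \eq{rho}. To first
order in $\ell$, the same correction follows from differentiating the spin-wave
energy with respect to a source.\cite{coletta}

The bracket is positive in high dimensions. Take a single site with $\mu'=\mu$,
and fix $J$, $U$, $\mu$, and $T$ anywhere in the mean-field superfluid phase.
Then $\lambda$ and $\phi'$ have their mean-field values. From
$(1-V\chi')^{-1}=1+V\chi$ and $\bz{\gamma_k}=0$ we obtain
\[
\frac{d\ell}{d\lambda}=-\frac{J^2}{2\beta}\sum_n
\bz{\gamma_k^2\tr(\chi\,\partial_\lambda\chi')}.
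\]
Here $\|\chi\|\le1/\xi_k$ by App.~\ref{app:spec}. Also
$\partial_\lambda\chi'=O(\omega_n^{-2})$, since the leading term of $\chi'$ does
not depend on $\lambda$. The derivative is thus bounded by a $d$-independent
constant times
\[
\bz{\frac{\gamma_k^2}{1-\gamma_k}}=\bz{\frac1{1-\gamma_k}}-1 .
\]
This is the mean number of returns of a simple random walk, which is
$1/(2d)+O(d^{-2})$.\cite{montroll} Hence $\phi^2=\phi'^2+O(1/d)>0$ for large $d$.

\subsection{Hard-core bosons}

We finally vary both $\lambda$ and $\mu'$, the two parameters of
Ref.~\onlinecite{akl}, for a single site at $T=0$ and $U\to\infty$. Let $d\ge2$
and $\mb=\mu+J$. It suffices to treat $0<\mb\le J$, since the other half of the
superfluid range follows by applying the method to holes.

The site has two levels, separated by $E=(\mu'^2+4\lambda^2)^{1/2}$. With
$c=-\mu'/E$ and $s^2=1-c^2$ one finds $\Omega'/N=-E(1-c)/2$, $\phi'^2=s^2/4$,
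$x_T=1/E$, and
\[
\tr\chi'=\frac{E(1+c^2)}{\omega^2+E^2},\qquad
\det\chi'=\frac{c^2}{\omega^2+E^2}.
\]
The term of $\ell$ linear in $V$ is $-(\mu-\mu')(n'-\phi'^2)$ for every $U$. It
involves frequencies of order $U$, so we split it off before taking the limit,
in which $n'-\phi'^2=(1-c)^2/4$. The remaining integrand is $O(\omega^{-2})$
uniformly in $U$. The frequency integral gives
\[
\ell=\tfrac12\bigl[\bz{\omega_k}-E+(\mu-\mu')c\bigr],
\]
where $\omega_k^2=[E-V(k)][E-c^2V(k)]$. In the variables $c$ and $S=E(1-c)$,
\eq{one} becomes
\begin{equation}
\frac{\Omega_g}N=-\frac{3+c}{4}S+\frac{\mu c}2+\frac{\bz{\omega_k}}2
+\phi^2(S-\mb),
\label{hc}
\end{equation}
with $\omega_k^2=\zeta_k[(1+c)S+c^2\zeta_k]$ and $\zeta_k=S-\mb+\xi_k$.

For $\phi\neq0$, stationarity in $\phi$ gives $S=\mb$. We introduce
$q=\xi_k/\omega_k$, so that
\begin{equation}
q^{-2}=c^2+(1+c)\mb/\xi_k .
\label{q}
\end{equation}
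Using $\bz{\xi_k}=J$ and $\xi_k(1-cq)=(1+c)\mb q^2/(1+cq)$, the derivative of
\eq{hc} with respect to $c$ is $-\mb\bz{(q-1)w}/4$, where $w(q)=1+2q/(1+cq)$.
The remaining Euler equations are therefore
\begin{gather}
\bz{(q-1)\,w(q)}=0,\label{ceq}\\
4\phi^2=s^2-\bz{\frac{(q-1)^2}{q}}+c(1+c)\bz{1-q}.\label{seq}
\end{gather}

\emph{Existence.} At $c=1$ we have $q<1$, so the left side of \eq{ceq} is
negative. At $c=0$ it equals $2\bz{q^2}-\bz q-1$, which is positive because
$\bz{q^2}=J/\mb\ge1$. Hence there is a root $0<c<1$.

We must still show that $\phi^2>0$. Since $w$ is positive and increasing,
\eq{ceq} implies $\bz q\le1$. It also requires $q>1$ somewhere. By \eq{q},
$q<1$ precisely for $\xi_k<\kappa J$, where $\kappa=\mb/[J(1-c)]$, and thus
$\kappa<2$. Where $q>1$, the bound $q\le1/c$ gives $(q-1)^2/q\le s^2(q-1)$.
Together with $\bz{(q-1)_+}\le\bz{(1-q)_+}$, \eq{seq} yields
$4\phi^2\ge s^2-\bz Y$, where
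\[
Y=q^{-1}+c^2q-1-c^2\quad\text{for }q<1
\]
and $Y=0$ otherwise. The function $Y$ is convex and nonincreasing in $q$, and
$q$ is concave in $\xi_k$. So $Y$ is convex in $\xi_k$.

For $d\ge2$, the zone average of a convex function of $\gamma_k$ is at most its
uniform average over $[-1,1]$. For $d=2$ this holds because the density of
states is even and decreasing in $|\gamma|$, while the even part of a convex
function is nondecreasing in $|\gamma|$. For $d>2$ it follows by Jensen's
inequality, on writing $\gamma_k$ as an average over pairs of directions. Since
$q^{-1}+c^2q=2\,d\omega/d\xi$, and $\omega=\xi$ at $\xi=\kappa J$,
\[
\bz Y\le\frac1{2J}\int_0^{\kappa J}Y\,d\xi=\frac{\kappa s^2}2 .
\]
We conclude that
\begin{equation}
\phi^2\ge(1-\kappa/2)\,\phi'^2>0 .
\end{equation}
A gapless, consistent solution thus exists for all $0<\mb\le J$ and all $d\ge2$.

\emph{Comparison with the earlier functionals.} We have
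$w(q)-w(1)=2(q-1)/[(1+c)(1+cq)]$. Using this in \eq{ceq} to eliminate
$\bz{1-q}$ turns \eq{seq} into
\[
4(\phi'^2-\phi^2)=\bz{(q-1)^2\Bigl[\frac1q-\frac{2c(1+c)}{(3+c)(1+cq)}\Bigr]}.
\]
The square bracket is positive for all $|c|<1$, so $\phi^2<\phi'^2$ at every
condensed stationary point of $\Omega_g$.

Now suppose that one of the functionals $\Omega_X$ had a stationary point in
this family, with a uniform real condensate, that obeys the HP relation. Here
$R=0$. On real condensates $K'-X$ equals $Es^2/c^2$ for Ref.~\onlinecite{akl}
(whose functional is singular at $c=0$) and $-S$ for Ref.~\onlinecite{huegel}.
Both are nonzero, so \eq{defect} forces $\phi=\phi'$. By \eq{diff} the point
would then be stationary for $\Omega_g$ too, which contradicts
$\phi^2<\phi'^2$. Neither earlier functional has such a solution.

\emph{Dilute limit.} Let $d=3$ and $\mb\to0$. The band mass is $M=1/(2t)$, and
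the exact two-body $T$ matrix $g$ is given by $1/g=\bz{1/(2\xi_k)}$. From
$\bz{q^{-2}}\ge\bz q^{-2}\ge1$ and \eq{q} we obtain $1-c\le2\mb/g$. Between this
root and $c=1$,
\[
|(q-1)w|\le C|1-q^{-2}|\le C(s^2+2\mb/\xi_k),
\]
so the $c$ derivative of \eq{hc} is $O(\mb^2)$. Setting $c=1$ therefore changes
\eq{hc} only by $O(\mb^3)$, and
\begin{align}
\frac{\Omega_g}N&=\tfrac12\bz{\sqrt{\xi_k(\xi_k+2\mb)}-\xi_k-\mb}+O(\mb^3)
\nonumber\\
&=-\frac{\mb^2}{2g}+\frac{8M^{3/2}\mb^{5/2}}{15\pi^2}+o(\mb^{5/2}).
\end{align}
This is the Lee-Huang-Yang expansion\cite{lhy} with the exact scattering length.

By e), the density obtained from $G$ and $\cA$ is minus the explicit $\mu$
derivative of \eq{hc},
\begin{equation}
\begin{split}
n&=\phi^2+\bz{\frac{(1-cq)^2}{4q}}\\
&=\tfrac14\bigl[3-c-(1+c)\bz q\bigr].
\end{split}
\end{equation}
Here $cq=[\xi_k/(\xi_k+2\mu_*)]^{1/2}$ with $\mu_*=(1+c)\mb/(2c^2)\simeq\mb$. It
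follows that $n\simeq\mb/g$ and $n-\phi^2\simeq(M\mb)^{3/2}/(3\pi^2)$, which is
the Bogoliubov depletion. The sound velocity tends to $(\mb/M)^{1/2}$.

The gapless RPA, in contrast, sets $\mu'=\mu$ and $\phi=\phi'$. Its Green's
function and condensate give $n\simeq\mb/(2J)$, which is too small by the Watson
integral $\bz{(1-\gamma_k)^{-1}}\approx1.516$.

\section{Conclusions}
\label{sec:concl}

We have constructed a self-energy functional for superfluid bosons whose
stationary points are both gapless and thermodynamically consistent, at any
coupling and for any family of reference systems. It retains the variational
properties of the functionals of Refs.~\onlinecite{akl} and
\onlinecite{huegel} and is evaluated from the same cluster data. For the
Bose-Hubbard model we proved causality and a linear sound mode for the clusters
specified in Sec.~\ref{sec:sound}. We proved that condensed solutions exist at
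finite $U$ in high dimensions, and for hard-core ground states in all $d\ge2$.

Several questions remain open. We have not proved that condensed solutions
exist for families with baths or pair fields. As in SFA generally, stationary
points need not be unique, and we claim no bound on the exact grand potential.
We have not determined the order of the transition, and we have not benchmarked
the functional numerically. Conservation was shown in equilibrium. Since the
argument uses only gauge covariance, an extension along the lines of
nonequilibrium SFA\cite{hofmann} is a natural next step.

\appendix

\section{Bounds on the Green's function}
\label{app:spec}

Let $E_m$ and $\rho_m$ be the energies and Boltzmann weights of $H'$, and let
$\delta A=A-\cA'$. Define the positive matrix measure
\[
d\nu(\epsilon)=\sum_{m,n}\frac{\rho_m-\rho_n}{E_n-E_m}\,
\delta A_{mn}(\delta A_{mn})^\dagger\,\delta(\epsilon-E_n+E_m)\,d\epsilon ,
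\]
where $\delta A_{mn}$ is a Nambu column vector and the quotient means
$\beta\rho_m$ for $E_n=E_m$. Then $\chi'(0)=\int d\nu$, and for nonreal $z$
\[
\chi'(z)=\int r_z\,d\nu,\qquad r_z=\frac{\epsilon}{\epsilon-z}.
\]
The commutation relations give $\int\epsilon\,d\nu=\sigma$, and
$\int\epsilon^2d\nu$ is finite. If $\chi'(0)x=0$, then $d\nu\,x=0$ and so
$\sigma x=0$. Thus $\chi'(0)$ is positive definite.

Write $V$ for the Hermitian matrix $\hh'-\hh$, so that $P=\chi'(0)^{-1}-V$. For
a vector $x$ set
\begin{gather*}
y=\chi'(z)x,\qquad u=x-Vy,\\
e(\epsilon)=r_zx-\chi'(0)^{-1}y,
\end{gather*}
and $\|e\|^2=\int e^\dagger d\nu\,e$. Expanding the square gives
\[
\|e\|^2=\int|r_z|^2x^\dagger d\nu\,x-y^\dagger\chi'(0)^{-1}y .
\]
The identities ${\rm Im}(zr_z)=|r_z|^2\,{\rm Im}\,z$ and
$\epsilon r_z=\epsilon+zr_z$ then lead to
\begin{gather}
\frac{{\rm Im}(z\,u^\dagger y)}{{\rm Im}\,z}=\|e\|^2+y^\dagger Py,\label{a1}\\
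zy=\int\epsilon\,d\nu\,e+\sigma(Py-u).\label{a2}
\end{gather}
If $y=0$, \eq{a1} gives $\|e\|=0$ and \eq{a2} gives $x=u=0$. Hence $\chi'(z)$ is
invertible, and $u=\chi^{-1}(z)y$.

Now let $P\ge0$. If $u=0$, \eq{a1} gives $\|e\|=0$ and $Py=0$, and \eq{a2} gives
$y=0$. So $\chi(z)$ exists for all nonreal $z$. By \eq{a1},
${\rm Im}[z\,u^\dagger\chi(z)u]$ has the sign of ${\rm Im}\,z$, which is the
stated property of the spectral weight.

For $z=i\omega$ the left side of \eq{a1} is ${\rm Re}\,u^\dagger\chi u$. This is
therefore nonnegative, and $\|e\|^2+y^\dagger Py\le|u||y|$. It follows that
$\|\chi(i\omega)\|\le\|P^{-1}\|$. The Cauchy-Schwarz inequality in \eq{a2} gives
$|\omega||y|\le C(|u||y|)^{1/2}+|u|$, and hence
\[
\|\chi(i\omega)\|\le C'(\omega^{-2}+|\omega|^{-1}).
\]
These bounds apply at each $k$ with uniform constants. Combined with \eq{stab}
they yield \eq{ir}.

\section{Signs of the cluster correlations}
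\label{app:pos}

Let $\chi_{\rm n}$ and $-\chi_{\rm a}$ be the normal and anomalous blocks of
$\chi'(0)$, that is, the time integrals of
$\av{\delta a_i(\tau)\delta a_j^\dagger}$ and
$\av{\delta a_i(\tau)\delta a_j}$. Then
$\chi_{T,L}=\chi_{\rm n}\pm\chi_{\rm a}$, and \eq{ineq} states that all entries
of $\chi_{\rm n}$ and $\chi_{\rm a}$ are positive. Griffiths-type inequalities
for the Bose-Hubbard model with sources are due to Miyao,\cite{miyao} and the
method of duplicate variables goes back to classical spin
systems.\cite{ginibre} We include a proof because we need strict inequalities.

Take two copies of the cluster and write $a^{(1,2)}=(b\pm i\tilde b)/\sqrt2$.
The interaction on one site becomes
\[
\frac U4\bigl[(b^2-\tilde b^2)^\dagger(b^2-\tilde b^2)
+4\,b^\dagger b\,\tilde b^\dagger\tilde b\bigr].
\]
In the occupation basis of $b$ and $\tilde b$, the doubled Hamiltonian $H_2$ is
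therefore a diagonal operator minus
\begin{align*}
W={}&t'\sum_{\av{ij}}(b_i^\dagger b_j+\tilde b_i^\dagger\tilde b_j)
+\sqrt2\sum_if_i'b_i\\
&+\frac U4\sum_ib_i^{\dagger2}\tilde b_i^2+{\rm H.c.}
\end{align*}
All matrix elements of $W$ are nonnegative. Hence $e^{-\tau H_2}$ has
nonnegative entries, and they are positive between states connected by powers
of $W$. With a cutoff on the total particle number this follows from the Dyson
series, and the entries increase to their limits as the cutoff is removed.

Since $\tilde b=(a^{(1)}-a^{(2)})/(i\sqrt2)$,
\begin{align*}
\av{\tilde b_i(\tau)\tilde b_j^\dagger}
&=\av{\delta a_i(\tau)\delta a_j^\dagger},\\
\av{\tilde b_i(\tau)\tilde b_j}&=-\av{\delta a_i(\tau)\delta a_j}.
\end{align*}
Both left sides are sums of nonnegative terms. The first contains a positive
term in which one $\tilde b$ particle is added to the vacuum at $j$ and hops to
$i$. For the second, start from the vacuum, create two $b$ particles with the
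source, move them to $j$, and convert them into a $\tilde b$ pair. One member is
removed at $j$, and the other hops to $i$ and is removed there. This term is
positive as well, which proves the claim for $T>0$.

At $T=0$, the Perron-Frobenius theorem in the original occupation basis shows
that the cluster ground state is nondegenerate and overlaps the vacuum. The
ground state of $H_2$ is thus the normalized limit of $e^{-\tau H_2}$ applied to
the vacuum. Its components are nonnegative, and they are positive on all states
connected to the vacuum by $W$. The same two processes then prove the claim.

\end{document}
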